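\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title{A first-step proof of the $1-e^{-1}$ threshold\\
for a rank-based Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Uniformly distributed particles arrive one by one in the unit interval, and
each arrival removes the left-most particle if that particle lies to its left.
Swart showed that the chain restricted to $[0,q]$ passes from recurrence to
transience at $q=1-e^{-1}$. We give an elementary proof that uses no
martingale, Lyapunov function or law of large numbers. By conditioning on the
first step and integrating once, we find that the return time $\tau$ to the
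empty set satisfies $1/\E[\tau]+\log\P[\tau<\infty]=1+\log(1-q)$. This settles
the subcritical, critical and supercritical cases together. The same
calculation gives the conjectured $k^{-1/2}$ tail of $\tau$ at the critical
point.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Main results}

Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1]$. Given a finite set
$x\subset[0,1]$, put $X^x_0:=x$, write $M^x_k:=\min(X^x_k\cup\{1\})$, and for
$k\geq1$ let
\begin{equation}\label{induct}
X^x_k:=\begin{cases}
X^x_{k-1}\cup\{U_k\}&\text{if }U_k<M^x_{k-1},\\[3pt]
(X^x_{k-1}\cup\{U_k\})\setminus\{M^x_{k-1}\}&\text{if }U_k>M^x_{k-1}.
\end{cases}
\end{equation}
Ties have probability zero and will be ignored. This Markov chain was
introduced by Swart \cite{Swa17}. Our aim is a short proof of his three main
results, Theorems~\ref{T:limsup}--\ref{T:ergod} below. Throughout,
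$\pc:=1-e^{-1}$.

\begin{theorem}[Upper limit of the minimum]\label{T:limsup}
For every finite initial state $x\subset[0,1]$,
\[
\limsup_{k\to\infty}M^x_k=\pc\quad\text{a.s.}
\]
\end{theorem}

For $q\in[0,1]$, the set $X^x_k\cap[0,q]$ is determined by
$X^x_{k-1}\cap[0,q]$ and $U_k$. These sets therefore form a Markov chain, which
we call the \emph{restricted chain}. Its return time to the empty set is
\[
\tau=\tau^q:=\inf\{k\geq1:X^\emptyset_k\cap[0,q]=\emptyset\}.
\]

\begin{theorem}[The three regimes]\label{T:recur}
One has
\[
\begin{array}{ll}
\E[\tau^q]=\big(1+\log(1-q)\big)^{-1}&\text{if }q<\pc,\\[4pt]
\P[\tau^q<\infty]=1\ \text{ and }\ \E[\tau^q]=\infty\qquad
&\text{if }q=\pc,\\[4pt]
\P[\tau^q=\infty]=1-e(1-q)>0&\text{if }q>\pc.
\end{array}
\]
\end{theorem}

\begin{theorem}[Convergence below the critical point]\label{T:ergod}
There is a random set $X_\infty\subset[0,\pc)$, a.s.\ infinite but with
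finitely many points in each $[0,q]$ with $q<\pc$, such that for every finite
$x\subset[0,1]$ and every $0<q<\pc$, the law of $X^x_k\cap[0,q]$ converges in
total variation, as $k\to\infty$, to the law of $X_\infty\cap[0,q]$.
\end{theorem}

In the last line of Theorem~\ref{T:recur}, only positivity is proved in
\cite{Swa17}. We will read off all three lines from the identity
\begin{equation}\label{key}
\frac1{\E[\tau^q]}+\log\P[\tau^q<\infty]=1+\log(1-q)\qquad(0\leq q<1),
\end{equation}
where $1/\infty:=0$. The calculation behind (\ref{key}) also yields the
following power law, whose exponent was conjectured in \cite{Swa17} on the
basis of simulations.

\begin{theorem}[Critical tail]\label{T:tail}
One has $\P[\tau^{\pc}>k]\sim(\pi k)^{-1/2}$ as $k\to\infty$.
\end{theorem}

\subsection{Relation to known proofs}

\subsubsection*{Weight functions}

The proofs in \cite{Swa17} are based on the weighted particle count
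\begin{equation}\label{weight}
W_q(x):=\sum_{u\in x\cap[0,q]}\frac1{1-u},
\end{equation}
which has constant drift while the restricted chain is nonempty. Each regime is
then treated by its own argument. Below $\pc$, a Lyapunov criterion for chains
on general state spaces provides a stationary process, from which $\E[\tau]$ is
computed with a lemma on stationary increments. At $\pc$, recurrence comes from
martingale convergence. Above $\pc$, transience comes from laws of large
numbers for the arrivals and for a subcritical chain.
Theorem~\ref{T:ergod} uses in addition a monotone coupling started at time
$-\infty$.

\subsubsection*{The model of forgetting}

Alon, Elboim and Sly \cite{AES24} study the same chain, started from $\{0\}$,
as a model of forgetting due to Georgiou, Katkov and Tsodyks. They locate the
threshold in two ways: by subadditivity and concentration, and by applying
Azuma's inequality to a martingale built from (\ref{weight}). The second way
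gives the shortest earlier route to Theorem~\ref{T:limsup} that we know. They
go on to prove functional limit theorems, which we do not recover. They also
mention an independent proof by Friedgut and Kozma of a qualitative form of
their first result; we have not seen that proof.

Our proof of Theorems~\ref{T:limsup} and~\ref{T:recur} needs only the Markov
property and calculus. There is no weight function to find, no fluctuations
have to be controlled, and one calculation covers all $q<1$.

\subsubsection*{Branching processes}

The branching structure that we use was observed in \cite[Section~1]{AES24}.
There, a new particle is viewed as a child of the current minimum, the time
needed to clear an interval is identified with the total progeny of a
multi-type branching process, and the weight $1/(1-u)$ is explained as an
eigenfunction of the mean offspring operator. Lemma~\ref{L:prod} below is an
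analytic form of their observation, which we prove directly. Similar
genealogies appear in Kendall's work on queues \cite{Ken51}, in \cite{MS12} for
a modified Bak-Sneppen model, and in \cite{Sim14} for a limit order book.
First-step equations for the generating function of a total progeny are
classical \cite{Ott49}.

What we add is that, for the present chain, this nonlinear equation can be
integrated in one line, although there is a continuum of types. We have not
found the resulting formulas (\ref{key}) and (\ref{gen}) in the literature.

\section{Proofs}

\subsection{A product formula}

Fix $0\leq q<1$ and $0<z<1$. For finite $x\subset[0,1]$, let
\[
T^x:=\inf\{k\geq0:X^x_k\cap[0,q]=\emptyset\}
\quad\text{and}\quad f(x):=\E\big[z^{T^x}\big],
\]
with $z^\infty:=0$. If $x$ does not meet $[0,q]$, then $f(x)=1$. If it does,
conditioning on the first step gives
\begin{equation}\label{step}
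f(x)=z\,\E\big[f(X^x_1)\big].
\end{equation}

\begin{lemma}[Product formula]\label{L:prod}
If $x,y\subset[0,1]$ are finite and disjoint, then $f(x\cup y)=f(x)f(y)$.
\end{lemma}

\begin{proof}
Put $D(x,y):=f(x\cup y)-f(x)f(y)$, and let $\delta\leq1$ be the supremum of
$|D|$ over all disjoint pairs. If $x\cup y$ does not meet $[0,q]$, then
$D(x,y)=0$. Otherwise, we may assume by symmetry that the minimum of $x\cup y$
belongs to $x$. Then (\ref{step}) applies to both $x$ and $x\cup y$, and by
(\ref{induct}), $X^{x\cup y}_1$ is a.s.\ the disjoint union of $X^x_1$ and $y$.
Hence $D(x,y)=z\,\E[D(X^x_1,y)]$. It follows that $\delta\leq z\delta$, so
$\delta=0$.
\end{proof}

\subsection{The generating function}

\begin{proposition}[Generating function of the return time]\label{P:gen}
For $0\leq q<1$ and $0<z<1$, the number $G:=\E[z^{\tau}]$ satisfies
\begin{equation}\label{gen}
\frac{1-z}{1-G}+\log\frac Gz=1+\log(1-q).
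\end{equation}
\end{proposition}

\begin{proof}
For $u\in[0,1]$, put $g(u):=f(\{u\})$ and $h(u):=z\int_u^1g(v)\,\di v$. Since
$X^\emptyset_1=\{U_1\}$, and since $g=1$ on $(q,1]$, we have
\[
h(0)=G\quad\text{and}\quad h(q)=z(1-q).
\]
An arrival at $v$ turns the state $\{u\}$ into $\{v,u\}$ if $v<u$, and into
$\{v\}$ if $v>u$. So for $u\leq q$, formula (\ref{step}) and
Lemma~\ref{L:prod} give
\[
g(u)=z\int_0^ug(u)g(v)\,\di v+z\int_u^1g(v)\,\di v
=g(u)\big(G-h(u)\big)+h(u).
\]
On $[0,q]$ we have $h\geq z(1-q)>0$, so $g=h/(1-G+h)$ is continuous there and
$h'=-zg$. We rearrange the last display as
\begin{equation}\label{ode}
(1-G)\,\frac{g(u)}{h(u)}=1-g(u)\qquad(0\leq u\leq q).
\end{equation}
Multiply by $z$ and integrate over $[0,q]$. Since $zg/h=-(\log h)'$, and $1-g$
vanishes on $(q,1]$, the result is
\[
(1-G)\log\frac{G}{z(1-q)}=z\int_0^1\big(1-g(u)\big)\,\di u=z-G.
\]
Dividing by $1-G\geq1-z>0$ gives (\ref{gen}).
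\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{T:recur}]
For $q=1$ we have $\tau=\infty$, since $U_k\in X^\emptyset_k$. Let $q<1$. As
$z\uparrow1$, monotone convergence gives
\begin{equation}\label{limits}
G\to\P[\tau<\infty]\quad\text{and}\quad
\frac{1-G}{1-z}=\sum_{k\geq0}z^k\,\P[\tau>k]\to\E[\tau]\in[1,\infty].
\end{equation}
Here $\P[\tau<\infty]\geq\P[\tau=1]=1-q>0$, so (\ref{gen}) turns into
(\ref{key}).

If $\P[\tau<\infty]=1$, then (\ref{key}) reads $1+\log(1-q)=1/\E[\tau]\geq0$.
If $\P[\tau<\infty]<1$, then $\E[\tau]=\infty$ and (\ref{key}) reads
$1+\log(1-q)=\log\P[\tau<\infty]<0$. Thus the first case occurs precisely when
$q\leq\pc$, and all the stated formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limsup}]
Let $\pc<q<1$. After each visit to $\emptyset$, the restricted chain returns
there with probability $e(1-q)<1$. It therefore a.s.\ makes only finitely many
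visits, which means that $M^x_k\leq q$ for all large $k$. Letting
$q\downarrow\pc$ along a sequence gives $\limsup_kM^x_k\leq\pc$ a.s.

Now let $q\leq\pc$, so that $G\to1$ as $z\uparrow1$. By (\ref{ode}),
$1-g(u)\leq(1-G)/(z(1-q))\to0$ for all $u$. Lemma~\ref{L:prod} then gives
$f(x)=\prod_{u\in x}g(u)\to1$, that is,
\begin{equation}\label{hit}
\P[T^x<\infty]=1\quad\text{for all finite }x\subset[0,1]\qquad(q\leq\pc).
\end{equation}
Take $q=\pc$. For each $n$, the Markov property at time $n$ and (\ref{hit})
show that a.s.\ $M^x_k>\pc$ for some $k\geq n$. Hence
$\limsup_kM^x_k\geq\pc$ a.s.
\end{proof}

For Theorem~\ref{T:ergod} we use the discrete renewal theorem
\cite[Chapter~XIII]{Fel68}: if a renewal process on the nonnegative integers
has an a.s.\ finite delay, and its gaps have an aperiodic law with mean
$m<\infty$, then the probability of a renewal at time $k$ tends to $1/m$.

\begin{proof}[Proof of Theorem~\ref{T:ergod}]
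Fix $x$ and $0<q<\pc$. Write $Z^x_k:=X^x_k\cap[0,q]$, $m:=\E[\tau]<\infty$ and
$r_k:=\P[Z^x_k=\emptyset]$, with $r_k:=0$ for $k<0$. By (\ref{hit}) and
$\P[\tau=1]>0$, the renewal theorem applies to the visits to $\emptyset$, so
$r_k\to1/m$. Splitting according to the last visit to $\emptyset$, we have for
measurable $A$
\[
\P[Z^x_k\in A]=\P[Z^x_k\in A,\ T^x>k]
+\sum_{j\geq0}r_{k-j}\,\P[Z^\emptyset_j\in A,\ \tau>j].
\]
Therefore the probability measure
$\nu_q(A):=m^{-1}\sum_{j\geq0}\P[Z^\emptyset_j\in A,\ \tau>j]$ satisfies
\[
\sup_A\big|\P[Z^x_k\in A]-\nu_q(A)\big|
\leq\P[T^x>k]+\sum_{j\geq0}\big|r_{k-j}-m^{-1}\big|\,\P[\tau>j],
\]
which tends to zero by dominated convergence. The laws $\nu_q$ do not depend on
$x$, and they are consistent under restriction because the laws of
$X^x_k\cap[0,q]$ are. Kolmogorov's extension theorem, applied along a sequence
$q_n\uparrow\pc$, gives a random set $X_\infty\subset[0,\pc)$ such that
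$X_\infty\cap[0,q]$ is finite with law $\nu_q$ for every $0<q<\pc$.

It remains to show that $X_\infty$ is infinite. If $|Z^x_k|\leq N$ and the next
$N$ arrivals all exceed $q$, then $Z^x_{k+N}=\emptyset$. Thus
$(1-q)^N\,\P[|Z^x_k|\leq N]\leq r_{k+N}$. Letting $k\to\infty$ and using
$1-q>e^{-1}$, we get
\[
\P\big[|X_\infty|\leq N\big]\leq\P\big[|X_\infty\cap[0,q]|\leq N\big]
\leq e^N\big(1+\log(1-q)\big).
\]
For each $N$, the right-hand side tends to zero as $q\uparrow\pc$.
\end{proof}

For Theorem~\ref{T:tail} we use the Tauberian theorem for power series
\cite[Section~XIII.5, Theorem~5]{Fel71}: if $a_k\geq0$ is monotone, $\rho>0$,
and $\sum_ka_kz^k\sim(1-z)^{-\rho}$ as $z\uparrow1$, then
$a_k\sim k^{\rho-1}/\Gamma(\rho)$.

\begin{proof}[Proof of Theorem~\ref{T:tail}]
Let $q=\pc$ and $z\uparrow1$. By (\ref{limits}) and Theorem~\ref{T:recur},
$G\to1$ and $(1-z)/(1-G)\to0$. The right-hand side of (\ref{gen}) is zero, so
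dividing by $1-G$ gives
\[
\frac{1-z}{(1-G)^2}=\frac{-\log G}{1-G}+\frac{\log z}{1-G}\longrightarrow1.
\]
Hence $\sum_kz^k\,\P[\tau>k]=(1-G)/(1-z)\sim(1-z)^{-1/2}$, and the Tauberian
theorem with $\rho=1/2$ completes the proof.
\end{proof}

\subsection{Some concluding remarks}

Although we did not use the weight function (\ref{weight}), it can be recovered
from our formulas. For $u\leq q<\pc$, divide (\ref{ode}) by $1-z$ and let
$z\uparrow1$. Since $g(u)\to1$ and $h(u)\to1-u$, we obtain
$\E[T^{\{u\}}]=\E[\tau]/(1-u)$, and then Lemma~\ref{L:prod} gives
$\E[T^x]=\E[\tau]\,W_q(x)$. Up to a constant factor, the Lyapunov function of
\cite{Swa17,AES24} is thus the mean time needed to clear $[0,q]$.

The exact return probability in Theorem~\ref{T:recur} also complements
Theorem~\ref{T:limsup}. For $q<1$, the events $\{\tau^q<\infty\}$ and
$\{\sup_{k\geq1}M^\emptyset_k>q\}$ coincide, and for $q\geq\pc$ their
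probability is $(1-q)/(1-\pc)$. So while the upper limit of the sequence
$(M^\emptyset_k)_{k\geq1}$ is $\pc$, its supremum is uniformly distributed on
$[\pc,1]$.

\end{document}
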